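\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\MSE}{\mathrm{MSE}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{A Short Proof that Spatially Coupled AMP Solves\\ Quantitative Group Testing with Sublinear Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{quantitative group testing} (QGT), each test counts the defective items in a pool, and the task is to find the defectives from few tests. Suppose that a constant fraction of $p$ items is defective. Tan, Pascual Cobo and Venkataramanan showed that a spatially coupled Bernoulli design with an approximate message passing (AMP) decoder achieves almost-exact recovery from $\delta p$ noiseless tests, for every $\delta>0$. They also characterized its error under noise. Their proof passes through three reductions to a universality theorem for AMP, and then invokes a threshold saturation theorem. We give a short proof that uses neither theorem. State evolution is proved directly for the Bernoulli design by one leave-one-out induction, whose main step is a resolvent identity. The fixed point of state evolution is then bounded by one telescoping sum. Only textbook results are quoted. The proof also gives an explicit coupling width, and improves the error bound at small noise variance $\sigma^2$ from nearly $\sigma^2$ to $e^{-1/(16\sigma^2)}$.
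\end{abstract}

\section{Introduction}

Suppose that some members of a large population are defective, and that a test applied to a pool of items reports how many defectives the pool contains. \emph{Quantitative group testing} (QGT) asks how to choose the pools, and how to decode the counts, so that few tests are needed. In the \emph{pooled data} problem there are several categories of items, and a test reports one count per category.

Tan, Pascual Cobo and Venkataramanan \cite{TPV} proposed an efficient non-adaptive scheme for both problems. It tolerates noise, and without noise it needs only a sublinear number of tests. This paper gives a short, self-contained proof of their guarantees, for the same design and the same algorithm.

\subsection{Problem Setup}

\paragraph{Quantitative group testing.} A vector $\beta\in\{0,1\}^p$ marks the defective items, whose fraction tends to $\pi\in(0,1)$. The rows of $X\in\{0,1\}^{n\times p}$ specify $n$ pools, and we observe
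\[
y=X\beta+\Psi ,
\]
where $\Psi$ is noise. We let $p\to\infty$ with $n/p\to\delta>0$. Recovery is \emph{almost exact} if the fraction of mislabeled items tends to zero. As in \cite{TPV}, the number of tests is called sublinear if this can be achieved for every $\delta>0$.

\paragraph{Known limits.} Without noise, the optimal number of tests has order $p/\log p$ \cite{SC}. Message passing on an i.i.d.\ Bernoulli design needs order $p$ tests \cite{TPSV}.

\subsection{Approximate Message Passing and Spatial Coupling}

Approximate message passing (AMP) alternates multiplication by a random matrix with entrywise denoising. A memory term keeps the iterates nearly Gaussian, with variances given by a recursion called \emph{state evolution} \cite{Bol,BM}. In a \emph{spatially coupled} design the matrix is banded, so that decoding starts at the ends of the band and spreads inward. For Gaussian designs this was analyzed in \cite{DJM,JM}.

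An analysis of such a scheme has two parts: proving state evolution, and locating its fixed point. For the first, \cite{TPV} reduces its algorithm to a generalized AMP, then to a matrix-valued AMP, and then to the iteration in the universality theorem of Wang, Zhong and Fan \cite{WZF}. That theorem rests on polynomial approximation, tensor network expansions and the Gaussian theory. For the second part, \cite{TPV} applies the saturation theorem of Yedla, Jian, Nguyen and Pfister \cite{YJNP}.

\subsection{Main Contributions}

We prove both parts directly. Theorem~\ref{thm:SE} is the state evolution theorem of \cite{TPV}, with almost sure Wasserstein convergence. Theorem~\ref{thm:pot} is a quantitative form of their potential function bound. Theorem~\ref{thm:low} strengthens their low-noise bound, and Corollaries~\ref{cor:qgt} and~\ref{cor:pool} give almost-exact recovery for QGT and pooled data. The results that we quote are all listed in Section~\ref{sec:prelim}, and none concerns AMP or spatial coupling.

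\paragraph{Key technical ideas.} We silence one coordinate $i$ of the AMP iteration, so that it receives input but sends no output. The effect of restoring its output is described by a response matrix $H^i$. The point is to show that the diagonal entry $H^i_{ii}$ is small, that is, that a coordinate does not hear its own echo. By concentration of quadratic forms, $H^i_{ii}$ is close to a weighted average of entries $H^i_{jj}$ at earlier times. The resolvent identity replaces $H^i_{jj}$ by $H^j_{jj}$, which is small by induction. Each coordinate is then close to a sum of independent terms, and the ordinary central limit theorem applies.

For the fixed point, we compare with a monotone profile on a half-line. The change of the potential along this profile is a telescoping sum, up to the error of a Riemann sum.

\subsection{Other Related Work}

\paragraph{State evolution.} The closest work is that of Bao, Han and Xu \cite{BHX}, who treat Gaussian matrices with a variance profile. The leave-one-out representation of AMP, and its reduction to the diagonal of the linearized iteration, are theirs. They control this diagonal by repeated Gaussian integration by parts. Han \cite{Han} then passes to non-Gaussian matrices by a Lindeberg comparison, supported by a recursive leave-$k$-out analysis of derivatives. Our resolvent step replaces both of these arguments. It follows the pattern of proofs of local laws for random matrices \cite{BK}, from which we also borrow the notation $\prec$.

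The underlying heuristic is the cavity method \cite{MPV}. Dandi, Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ} recently made its dynamical version rigorous for i.i.d.\ matrices, using bounds on mixed partial derivatives of all orders. Other proofs for non-Gaussian matrices expand polynomial iterations in diagrams \cite{BLM,WZF,JP}, or compare with the Gaussian case \cite{CL,DK}. These works cover more general iterations or entry distributions than we do. In exchange, our proof needs no diagrams, no derivatives with respect to matrix entries, and no Gaussian AMP theorem.

\paragraph{Threshold saturation.} Comparison with a one-sided system comes from \cite{KRU11,YJNP}. The proof in \cite{YJNP} continues with a potential for the coupled system and a bound on its Hessian. The idea of integrating along the profile, using only monotonicity, is due to Kudekar, Richardson and Urbanke \cite{KRU15}. Section~\ref{sec:pot} is a short discrete version of that idea. The last step in the proof of Theorem~\ref{thm:low} is in the spirit of the noise sensitivity analysis in \cite{DJM}.

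\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_\infty$ for the supremum norm. The standard basis vectors are $e_i$, and $\odot$ is the entrywise product. The variables $\bar\beta\sim\mathrm{Bernoulli}(\pi)$ and $G\sim\mathcal N(0,1)$ are independent, and $V=\pi(1-\pi)\le\frac14$. Convergence of an empirical distribution in $W_2$ is equivalent to weak convergence together with convergence of the second moment.

\paragraph{The scalar channel.} Let $m(s)=\E\Var(\bar\beta\mid\sqrt s\,\bar\beta+G)$. This function is continuous, positive and non-increasing, with $m(0)=V$. The I-MMSE identity \cite{GSV} states that
\begin{equation}\label{eq:immse}
2I(\bar\beta;\sqrt s\,\bar\beta+G)=\int_0^s m .
\end{equation}
If $p_0,p_1$ are the densities of $G$ and $\sqrt s+G$, the AM--GM inequality gives
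\begin{equation}\label{eq:mmse}
m(s)=\int\frac{Vp_0p_1}{(1-\pi)p_0+\pi p_1}\le\frac{\sqrt V}{2}\int\sqrt{p_0p_1}\le\frac14e^{-s/8}.
\end{equation}

\paragraph{Moment bounds.} Let $\xi$ be random and $\zeta>0$ deterministic, both depending on a dimension $N$ and possibly on further indices. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if
\[
\|\xi\|_{L^q}\le C_{q,\kappa}N^\kappa\zeta\qquad\text{for all }q\ge1,\ \kappa>0,
\]
with constants independent of $N$ and of the further indices. Such bounds can be added (Minkowski) and multiplied (H\"older), with no independence needed. They also survive a maximum over polynomially many indices, as one sees by taking $q$ large. By Markov's inequality and Borel--Cantelli, $\xi\prec N^{-1/2}$ implies $\xi\to0$ almost surely.

\paragraph{Standard inequalities.} Fix $K$, and let $a\in\mathbb R^N$ have independent centered entries with $|a_j|\le K/\sqrt N$.
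\begin{itemize}
\item[\textbf{(T1)}] If a vector $w$ and a matrix $P$ are independent of $a$, with $\|w\|\prec1$ and $\|P\|\prec1$, then
\[
\langle w,a\rangle\prec N^{-1/2},\qquad a^\top Pa-\sum\nolimits_jP_{jj}\E a_j^2\prec N^{-1/2}.
\]
Indeed, given $w$ and $P$, the Hoeffding and Hanson--Wright inequalities \cite{Ver} bound the two $L^q$ norms by $C_qKN^{-1/2}\|w\|$ and $C_qK^2N^{-1}\|P\|_F$, and $\|P\|_F\le\sqrt N\|P\|$.

\item[\textbf{(T2)}] (Lindeberg's form of the central limit theorem.) For deterministic $w$, $\nu\ge0$ and $\varphi\in C^3(\mathbb R)$,
\[
\big|\E\varphi(\langle w,a\rangle)-\E\varphi(\sqrt\nu\,G)\big|\le\|\varphi'''\|_\infty\sum\nolimits_j\E|w_ja_j|^3+\|\varphi''\|_\infty\Big|\nu-\sum\nolimits_jw_j^2\,\E a_j^2\Big|.
\]

\item[\textbf{(T3)}] If $A$ is a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered and bounded by $K/\sqrt N$, then $\|A\|\prec1$ \cite[Section 4.4]{Ver}.

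\item[\textbf{(T4)}] (Burkholder \cite{Bur}.) Martingale differences satisfy $\|\sum_i\xi_i\|_{L^q}^2\le C_q\sum_i\|\xi_i\|_{L^q}^2$ for $q\ge2$.
\end{itemize}

\section{Spatially Coupled Design for Quantitative Group Testing}

We recall the scheme of \cite{TPV}. Fix $\alpha\in(0,1)$, a coupling width $\omega\ge1$ and a coupling length $\Lambda\ge2\omega-1$. Split the items into $\Lambda$ equal blocks $\mathcal J_c$, and the tests into $\sfR=\Lambda+\omega-1$ equal blocks $\mathcal I_r$. Put
\[
\tilde W_{rc}=\frac1\omega\one\{c\le r\le c+\omega-1\},\qquad d=\frac{\Lambda}{\sfR}\,\delta\in\Big[\frac{2\delta}3,\delta\Big].
\]
The columns of $\tilde W$ sum to $1$, and its row sums lie in $(0,1]$. The inner sampling ratio $d$ is called $\delta_{\rm in}$ in \cite{TPV}.

Let $\theta$ solve $\theta(1-\theta)=\alpha(1-\alpha)/\omega$. The entries of $X$ are independent. For $i\in\mathcal I_r$ and $j\in\mathcal J_c$, the entry $X_{ij}$ is $\mathrm{Bernoulli}(\theta)$ if $\tilde W_{rc}>0$, and zero otherwise. The case $\omega=\Lambda=1$ is the i.i.d.\ design. Dividing $X-\E X$, $y-(\E X)\beta$ and $\Psi$ by $\sqrt{n\alpha(1-\alpha)/\sfR}$ gives $\tilde X$, $\tilde y$ and $\tilde\Psi$, with
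\[
\tilde y=\tilde X\beta+\tilde\Psi,\qquad \E\tilde X_{ij}=0,\qquad \E\tilde X_{ij}^2=\frac{\tilde W_{rc}}{n/\sfR}.
\]
As in \cite{TPV}, the decoder is given $(\tilde X,\tilde y)$. The centering uses only the number of defectives in each block, which $\Lambda$ extra noiseless tests reveal.

\paragraph{Model assumptions.} The signal and the noise are independent of the design, so we condition on them and treat them as deterministic. We assume throughout that, for all $c$, $r$ and $q\ge1$,
\begin{equation}\label{eq:model}
\frac1{|\mathcal J_c|}\sum_{j\in\mathcal J_c}\beta_j\to\pi,\qquad
\frac1{|\mathcal I_r|}\sum_{i\in\mathcal I_r}\tilde\Psi_i^2\to\sigma^2,\qquad
\frac1n\sum_{i=1}^n|\tilde\Psi_i|^q=O(1).
\end{equation}
These conditions follow from the Wasserstein convergence assumed in \cite{TPV}, read block by block. That is the reading used in their proof (Assumptions (A2) and (B2) there). For $\beta$ it cannot be avoided, since it is part of the conclusion of Theorem~\ref{thm:SE}.

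\subsection{SC-AMP Algorithm}

The state evolution starts from $s^0_c=0$ and is given by
\begin{equation}\label{eq:SE}
\psi^k_c=m(s^k_c),\qquad \phi^k_r=\sigma^2+\frac1d\sum_c\tilde W_{rc}\psi^k_c,\qquad s^{k+1}_c=\sum_r\frac{\tilde W_{rc}}{\phi^k_r}.
\end{equation}
Here $s^k_c$ is the parameter $(\chi^k_c)^2$ of \cite{TPV}. Since $m>0$, we have $\phi^k_r>0$ even when $\sigma=0$. The posterior mean of $\bar\beta$ given $s^k_c\bar\beta+\sqrt{s^k_c}\,G=\xi$ is the logistic function
\[
f_k(\xi,c)=\frac{\pi e^{\xi-s^k_c/2}}{1-\pi+\pi e^{\xi-s^k_c/2}}.
\]
Starting from $\beta^0=0$, the SC-AMP algorithm computes, for $k\ge0$ and $j\in\mathcal J_c$,
\begin{equation}\label{eq:SCAMP}
\begin{aligned}
\hat\beta^k_j&=f_k(\beta^k_j,c),\\
\tilde\Theta^k&=\tilde y-\tilde X\hat\beta^k+b^k\odot Q^{k-1}\odot\tilde\Theta^{k-1},\\
\beta^{k+1}_j&=\big(\tilde X^\top(Q^k\odot\tilde\Theta^k)\big)_j+s^{k+1}_c\hat\beta^k_j .
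\end{aligned}
\end{equation}
Here $Q^k_i=1/\phi^k_r$ and $b^k_i=\sum_c\frac{\tilde W_{rc}}{n/\sfR}\sum_{j\in\mathcal J_c}f_k'(\beta^k_j,c)$ for $i\in\mathcal I_r$. At $k=0$ the term containing $\tilde\Theta^{-1}$ is omitted, and $\hat\beta^0_j=\pi$.

\begin{theorem}[State evolution]\label{thm:SE}
For every $\sigma\ge0$, $k\ge0$ and block $c$, the empirical distribution of $(\beta_j,\beta^k_j)_{j\in\mathcal J_c}$ converges almost surely in $W_2$ to the law of $(\bar\beta,\ s^k_c\bar\beta+\sqrt{s^k_c}\,G)$.
\end{theorem}

We prove this in Section~\ref{sec:SE}. It implies that, almost surely,
\[
\MSE_k:=\lim_{p\to\infty}\frac1p\|\beta-\hat\beta^k\|^2=\frac1\Lambda\sum_c\psi^k_c .
\]

\subsection{Almost-Exact Recovery}

In \eqref{eq:SE}, $\psi^{k+1}$ is a non-decreasing function of $\psi^k$, of $\sigma^2$ and of $1/d$. Since $\psi^1_c\le V=\psi^0_c$, each $\psi^k_c$ decreases to a limit $\psi^\infty_c$. Put
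\[
M=\max_c\psi^\infty_c .
\]
Then $\lim_k\MSE_k\le M$, and $M$ is non-decreasing in $\sigma^2$ and in $1/d$.

For $\sigma>0$, let $g(b)=1/(\sigma^2+b/d)$. The \emph{potential function} of \cite{TPV} is
\begin{equation}\label{eq:U}
U(b;d)=-b\,g(b)+d\log\Big(1+\frac b{d\sigma^2}\Big)+2I\big(\bar\beta;\sqrt{g(b)}\,\bar\beta+G\big),\qquad b\in[0,V].
\end{equation}

\begin{theorem}[MSE and the potential]\label{thm:pot}
Let $\sigma>0$.
\begin{enumerate}
\item For all $\omega$, $\Lambda$ and $d>0$,
\begin{equation}\label{eq:gap}
M\le\max\Big\{b\in[0,V]:\ U(b;d)\le\min U(\cdot\,;d)+\frac V{\omega\sigma^2}\Big\}.
\end{equation}
Consequently, for all $\gamma,d_0>0$ there is $\omega_0$ such that, if $\omega>\omega_0$ and $d\ge d_0$, then
\[
\MSE_k<\max\Big\{\argmin_{b\in[0,V]}U(b;d_0)\Big\}+\gamma\qquad\text{for all large }k.
\]
\item For the i.i.d.\ design, $\lim_k\MSE_k$ is the largest stationary point of $U(\cdot\,;\delta)$ in $[0,V]$.
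\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:pot}. Taking $d_0=d$ gives the bound of \cite{TPV}, without its factor $(\Lambda+\omega)/\Lambda$. Here, as there, the required width depends on the inner sampling ratio, and the required number of iterations depends on the design.

\begin{theorem}[Low noise and no noise]\label{thm:low}
Let $\delta>0$ and $\tau=\frac{\delta}{300}e^{-3/\delta}$. If $\sigma^2\le\tau$ and $\omega\ge1/\tau$, then for every $\Lambda\ge2\omega-1$,
\[
\lim_{k\to\infty}\MSE_k\le\min\Big\{\delta\sigma^2,\ \frac14e^{-1/(16\sigma^2)}\Big\}.
\]
For $\sigma=0$ the limit is zero.
\end{theorem}

\begin{proof}
Raising the noise variance to $\tau$ can only increase $M$. We apply \eqref{eq:gap} at that variance. The mutual information is at most $\log2$, and $b\,g(b)\le d$. Hence some $b\ge M$ satisfies
\[
-d+d\log\Big(1+\frac b{d\tau}\Big)\le U(b;d)\le U(0;d)+\frac V{\omega\tau}\le2\log2+\frac14<2 .
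\]
Since $d\ge2\delta/3$, it follows that
\[
u:=\sigma^2+\frac Md\le\tau+\frac bd\le\tau e^{1+2/d}\le\frac{e\delta}{300}\le\frac d{64}.
\]
If $u=0$ we are done. Otherwise, \eqref{eq:SE} gives $s^{k+1}_c\ge(\sigma^2+\max_{c'}\psi^k_{c'}/d)^{-1}$. Letting $k\to\infty$, and using \eqref{eq:mmse} and $e^{-\xi}\le2/\xi^2$, we get
\[
M\le m(1/u)\le\tfrac14e^{-1/(8u)}\le32u^2\le du/2 .
\]
Thus $u\le\sigma^2+u/2$, so $u\le2\sigma^2$. Substituting this into the last display gives both bounds.
\end{proof}

The low-noise theorem of \cite{TPV} asserts that, for given $\eta\in(0,2)$ and $\epsilon>0$, one has $\MSE_k<4\delta\sigma^{2-\eta}+\epsilon$ when $\sigma$ is small and $\omega,\Lambda,k$ are large. This follows from Theorem~\ref{thm:low} as soon as $\sigma^2\le\min\{\tau,1\}$.

\begin{corollary}[Almost-exact recovery for every $\delta>0$]\label{cor:qgt}
Let $\tilde\beta^k_j=\one\{\hat\beta^k_j>1/2\}$. For $k\ge1$, almost surely,
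\[
\lim_{p\to\infty}\frac1p\sum_{j=1}^p\one\{\tilde\beta^k_j\ne\beta_j\}\le4\,\MSE_k .
\]
If $\sigma=0$ and $\omega\ge1/\tau$, this tends to zero as $k\to\infty$.
\end{corollary}

\begin{proof}
The limit exists by Theorem~\ref{thm:SE}, because $f_k(\cdot,c)$ is strictly increasing and the limiting law of $\beta^k_j$ has no atoms. Now use $\one\{\tilde\beta^k_j\ne\beta_j\}\le4(\beta_j-\hat\beta^k_j)^2$ and Theorem~\ref{thm:low}.
\end{proof}

\section{SC-AMP for Pooled Data}

Now let the items fall into $L$ categories, with limiting proportions $\pi_1,\dots,\pi_L\in(0,1)$ in every block. The signal $B\in\{0,1\}^{p\times L}$ has a single $1$ in each row, and we observe $XB$. Column $l$ is a noiseless QGT instance with prior $\pi_l$. Column-wise SC-AMP runs \eqref{eq:SCAMP} on each column and thresholds at $1/2$.

\begin{corollary}\label{cor:pool}
For every $\delta>0$ and $\omega\ge1/\tau$, the fraction of rows of $B$ that column-wise SC-AMP gets wrong tends to zero almost surely, as $p\to\infty$ and then $k\to\infty$.
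\end{corollary}

\begin{proof}
A wrong row contains a wrong entry, so we sum Corollary~\ref{cor:qgt} over the $L$ columns.
\end{proof}

\section{Proof of Theorem \ref{thm:SE}}\label{sec:SE}

It is convenient to treat tests and items alike, as the \emph{sites} of a symmetric iteration. Let $A$ be as in (T3), with zero diagonal, and put $S_{ij}=\E A_{ij}^2\le K^2/N$ and $\eps=N^{-1/2}$. Call a family of deterministic $C^3$ functions $\varphi_j:\mathbb R\to\mathbb R$ \emph{tame} if
\[
|\varphi_j(0)|+|\varphi_j'(0)|+\|\varphi_j''\|_\infty+\|\varphi_j'''\|_\infty\prec1 .
\]
All estimates below depend on a tame family only through the constants in this bound.

Fix $T\ge1$. For $0\le t\le T$, let $F_t$ act on $\mathbb R^N$ by applying a function $F_{t,j}$ to coordinate $j$. Assume that $\|F_{t,j}'\|_\infty\prec1$, and that $F_{t,j}$, $F_{t,j}'$ and $F_{t,j}^2$ are tame. With $z(0)=0$ and $F_{-1}=0$, consider
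\begin{equation}\label{eq:AMP}
z(t+1)=AF_t(z(t))-\hat\lambda(t)\odot F_{t-1}(z(t-1)),\qquad \hat\lambda(t)=SF_t'(z(t)).
\end{equation}
Define centered Gaussian variables by $Z_i(0)=0$ and
\begin{equation}\label{eq:Z}
\Var Z_i(t+1)=\sum\nolimits_jS_{ij}\,\E\big[F_{t,j}(Z_j(t))^2\big] .
\end{equation}

\begin{proposition}\label{prop:AMP}
For every $t\le T$ and every tame family,
\[
\frac1N\sum_j\big[\varphi_j(z_j(t))-\E\varphi_j(Z_j(t))\big]\prec\eps .
\]
\end{proposition}

Section~\ref{sec:silence} introduces the response matrices, Section~\ref{sec:induction} proves the proposition, and Section~\ref{sec:apply} specializes it to SC-AMP.

\subsection{Silencing One Site}\label{sec:silence}

Let $x(t)$ be the iteration \eqref{eq:AMP} with $\hat\lambda(t)$ replaced by the deterministic vector $\lambda(t)=S\,\E F_t'(Z(t))$. Stack $x(0),\dots,x(T)$ into one vector $x$. The iteration then reads
\[
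x=\Gamma F(x),\qquad \Gamma(t,t-1)=A,\qquad \Gamma(t,t-2)=-\operatorname{diag}\lambda(t-1),
\]
where the other $N\times N$ blocks $\Gamma(t,u)$ are zero. By (T3), $\|\Gamma\|\prec1$.

For a site $i$, let $F^i$ be $F$ with $F_{t,i}$ replaced by $0$ for all $t$. Define the \emph{silenced} iteration by $x^i=\Gamma F^i(x^i)$. Let $D^i$ be the Jacobian of $F^i$ at $x^i$. It is diagonal, with entries $D^i_{jj}(t)=F_{t,j}'(x^i_j(t))$ for $j\ne i$, and $D^i_{ii}(t)=0$. The \emph{response matrix} is
\begin{equation}\label{eq:H}
H^i=(I-\Gamma D^i)^{-1}\Gamma=\Gamma+\Gamma D^i\Gamma+\Gamma D^i\Gamma D^i\Gamma+\cdots .
\end{equation}
Since $\Gamma$ is strictly lower triangular in time, this sum has at most $T$ nonzero terms. Hence $\|H^i\|\prec1$, and the block $H^i(t,u)$ vanishes unless $u<t$.

Call a quantity \emph{$i$-free} if it depends only on the entries of $A$ outside row and column $i$. It is then independent of the column $a=Ae_i$. For $j\ne i$, the coordinates $x^i_j(t)$ are $i$-free, because site $i$ sends no output. So $D^i$ is $i$-free. By \eqref{eq:H}, so are the entries $H^i_{jl}(t,u)$ with $j,l\ne i$, because $D^i$ vanishes at site $i$.

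\begin{lemma}\label{lem:H}
Let $u<t$. If $w$ is $i$-free, $w_i=0$ and $\|w\|\prec1$, then
\begin{equation}\label{eq:off}
\langle w,H^i(t,u)e_i\rangle\prec\eps .
\end{equation}
Moreover,
\begin{equation}\label{eq:diag}
\begin{aligned}
H^i_{ii}(t,u)={}&\one\{u=t-2\}\Big(\sum\nolimits_jS_{ij}D^i_{jj}(t-1)-\lambda_i(t-1)\Big)\\
&+\sum\nolimits_jS_{ij}\,D^i_{jj}(t-1)\,H^i_{jj}(t-1,u+1)\,D^i_{jj}(u+1)+O_\prec(\eps).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Drop the superscript $i$. By \eqref{eq:H}, $H=\Gamma+HD\Gamma=\Gamma+\Gamma(D+DHD)\Gamma$. Since $D$ and $w$ vanish at site $i$, these two identities give
\begin{align*}
\langle w,H(t,u)e_i\rangle&=w^\top\big[\one\{u=t-1\}I+H(t,u+1)D(u+1)\big]\,a,\\
H_{ii}(t,u)&=-\one\{u=t-2\}\lambda_i(t-1)+a^\top Pa,
\end{align*}
where $P=\one\{u=t-2\}D(t-1)+D(t-1)H(t-1,u+1)D(u+1)$. The row vector multiplying $a$ in the first line and the matrix $P$ are $i$-free, with norms $O_\prec(1)$. Apply (T1).
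\end{proof}

\subsection{Proof of Proposition \ref{prop:AMP}}\label{sec:induction}

We prove the following by induction on $t$, uniformly over all sites $i,j$ (including $j=i$), all times $u$, and tame families:
\begin{itemize}
\item[(a)] $H^i_{ji}(t,u)\prec\eps$;
\item[(b)] $x_j(t)-x^i_j(t)\prec\eps$ and $x_i(t)\prec1$;
\item[(c)] $\frac1N\sum_j\big[\varphi_j(x_j(t))-\E\varphi_j(Z_j(t))\big]\prec\eps$.
\end{itemize}
At $t=0$ all these quantities vanish. Let $t\ge1$, and assume (a)--(c) at all earlier times. If $(\varphi_j)$ is tame, then so is $(NS_{ij}\varphi_j)$, uniformly in $i$. Therefore (b) and (c) give
\begin{equation}\label{eq:avg}
\sum\nolimits_jS_{ij}\,\varphi_j(x^i_j(t-1))=\sum\nolimits_jS_{ij}\,\E\varphi_j(Z_j(t-1))+O_\prec(\eps).
\end{equation}

\paragraph{Proof of (a).} We may assume $u<t$. For $j\ne i$, take $w=e_j$ in \eqref{eq:off}. For $j=i$, use \eqref{eq:diag}. Its first term is $O_\prec(\eps)$ by \eqref{eq:avg} with $\varphi_j=F_{t-1,j}'$; this is where the memory term is used. It remains to show that $H^i_{jj}(t-1,u+1)\prec\eps$ for every $j$. The resolvent identity $H^i-H^j=H^i(D^i-D^j)H^j$ gives
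\[
|H^i_{jj}(t-1,u+1)|\le|H^j_{jj}(t-1,u+1)|+\|H^i\|\sum_{v<t-1}\|D^i(v)-D^j(v)\|_F\,\|H^j(v,u+1)e_j\|_\infty ,
\]
where we used that $D^i(v)-D^j(v)$ is diagonal. By (b), the diagonal entries of this matrix are $O_\prec(\eps)$, except at sites $i$ and $j$, where they are $O_\prec(1)$. So its Frobenius norm is $O_\prec(1)$. The quantities involving $H^j$ are $O_\prec(\eps)$, by (a) at earlier times. This proves (a).

\paragraph{Proof of (b).} Let $\Delta=x-x^i$, and define $\rho$ by $F(x)-F^i(x^i)=D^i\Delta+\rho$. Then $\Delta=\Gamma(D^i\Delta+\rho)$, that is, $\Delta=H^i\rho$. For $u<t$, (b) and Taylor's theorem give
\[
\rho_i(u)=F_{u,i}(x_i(u))\prec1,\qquad |\rho_j(u)|\le\|F_{u,j}''\|_\infty\,\Delta_j(u)^2\prec\eps^2\quad(j\ne i).
\]
The coordinates $j\ne i$ of $\rho(u)$ thus form a vector of norm $O_\prec(\eps)$. Since $\|H^i\|\prec1$,
\begin{equation}\label{eq:lin}
\Big\|\Delta(t)-\sum_{u<t}\rho_i(u)\,H^i(t,u)e_i\Big\|\prec\eps .
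\end{equation}
With (a) at time $t$, this yields $\Delta_j(t)\prec\eps$ for all $j$. Finally, the silenced iteration has no memory term at site $i$, so
\begin{equation}\label{eq:cavity}
x^i_i(t)=\big\langle F^i_{t-1}(x^i(t-1)),\,a\big\rangle .
\end{equation}
The first vector is $i$-free, with entries $O_\prec(1)$. By (T1), $x^i_i(t)\prec1$, and hence $x_i(t)\prec1$.

\paragraph{Proof of (c).} Let $\Phi=\sum_j\varphi_j(x_j(t))$. We first compute its mean. Condition on the $i$-free entries of $A$. Then \eqref{eq:cavity} is a sum of independent centered terms, whose third absolute moments add up to $O_\prec(\eps)$. Its variance is $\Var Z_i(t)+O_\prec(\eps)$, by \eqref{eq:avg} for the functions $F_{t-1,j}^2$. So (T2) and (b) give
\[
\E\varphi_i(x_i(t))=\E\varphi_i(Z_i(t))+O_\prec(\eps).
\]

It remains to show that $\Phi-\E\Phi\prec\sqrt N$. The sum $\Phi^i=\sum_{j\ne i}\varphi_j(x^i_j(t))$ is $i$-free. By (b), $\varphi_i(x_i(t))\prec1$ and $\|\Delta(t)\|^2\prec1$, so Taylor's theorem gives
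\[
\Phi-\Phi^i=\sqrt N\,\langle w,\Delta(t)\rangle+O_\prec(1),\qquad w_j=\one\{j\ne i\}\,\eps\,\varphi_j'(x^i_j(t)).
\]
The vector $w$ satisfies the hypotheses of Lemma~\ref{lem:H}. By \eqref{eq:off} and \eqref{eq:lin}, $\langle w,\Delta(t)\rangle\prec\eps$, and so $\Phi-\Phi^i\prec1$.

Let $\E_i$ denote conditional expectation given $(A_{jl})_{j,l\le i}$. As $\Phi^i$ is $i$-free, $\E_i\Phi^i=\E_{i-1}\Phi^i$. Hence, by (T4),
\[
\Phi-\E\Phi=\sum_{i=1}^N(\E_i-\E_{i-1})(\Phi-\Phi^i)\prec\sqrt N .
\]
This proves (c) and completes the induction.

\paragraph{Restoring the empirical memory term.} We show by a second induction that $\|z(t)-x(t)\|\prec1$. This is trivial at $t=0$; suppose that it holds up to time $t$. By (b) and Cauchy--Schwarz, replacing $x(t)$ by $z(t)$ changes the average in (c) by $O_\prec(\eps)$. This is the proposition at time $t$. Applied to $\varphi_j=NS_{ij}F_{t,j}'$, it gives $\|\hat\lambda(t)-\lambda(t)\|_\infty\prec\eps$. Now
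\begin{align*}
z(t+1)-x(t+1)={}&A\big[F_t(z(t))-F_t(x(t))\big]-\hat\lambda(t)\odot\big[F_{t-1}(z(t-1))-F_{t-1}(x(t-1))\big]\\
&-\big(\hat\lambda(t)-\lambda(t)\big)\odot F_{t-1}(x(t-1)),
\end{align*}
and each of the three terms has norm $O_\prec(1)$. \qed

\subsection{Proof of Theorem \ref{thm:SE} using Proposition \ref{prop:AMP}}\label{sec:apply}

Take the $N=n+p$ tests and items as sites, and let
$A=\left(\begin{smallmatrix}0&\tilde X\\ \tilde X^\top&0\end{smallmatrix}\right)$.
Its entries are $O(N^{-1/2})$. For items $j\in\mathcal J_c$ and tests $i\in\mathcal I_r$, put
\[
F_{2k,j}(\xi)=\beta_j-f_k(s^k_c\beta_j+\xi,\,c),\qquad F_{2k+1,i}(\xi)=\frac{\tilde\Psi_i+\xi}{\phi^k_r},\qquad F_{2k,i}=F_{2k+1,j}=0 .
\]
The first function and all its derivatives are bounded. The second is affine, and $\|\tilde\Psi\|_\infty\prec1$ by the last condition in \eqref{eq:model}. So Proposition~\ref{prop:AMP} applies.

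By induction on time,
\[
z_j(2k)=\beta^k_j-s^k_c\beta_j,\qquad z_i(2k+1)=\tilde\Theta^k_i-\tilde\Psi_i .
\]
Indeed, the first identity makes $F_{2k}(z(2k))$ equal to $\beta-\hat\beta^k$ on the items, and gives $\hat\lambda_i(2k)=-b^k_i$. The second makes $F_{2k+1}(z(2k+1))$ equal to $Q^k\odot\tilde\Theta^k$ on the tests, and $\hat\lambda_j(2k+1)=\sum_r\tilde W_{rc}/\phi^k_r=s^{k+1}_c$. With these substitutions, \eqref{eq:AMP} is exactly \eqref{eq:SCAMP}.

The variances in \eqref{eq:Z} are constant on blocks. Suppose that $\Var Z_j(2k)\to s^k_c$ on each $\mathcal J_c$, which holds for $k=0$. Then \eqref{eq:model} gives
\[
\Var Z_i(2k+1)\to\frac1d\sum_c\tilde W_{rc}\,m(s^k_c)=\phi^k_r-\sigma^2,\qquad
\Var Z_j(2k+2)\to\sum_r\tilde W_{rc}\frac{\sigma^2+(\phi^k_r-\sigma^2)}{(\phi^k_r)^2}=s^{k+1}_c .
\]
So $\Var Z_j(2k)\to s^k_c$ for every $k$.

Finally, let $\varphi:\mathbb R^2\to\mathbb R$ be either the squared norm or a smooth function of compact support. The functions $\varphi_j(\xi)=\one\{j\in\mathcal J_c\}\,\varphi(\beta_j,s^k_c\beta_j+\xi)$ are tame. By Proposition~\ref{prop:AMP} at time $2k$,
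\[
\frac1{|\mathcal J_c|}\sum_{j\in\mathcal J_c}\varphi(\beta_j,\beta^k_j)\to\E\varphi\big(\bar\beta,\ s^k_c\bar\beta+\sqrt{s^k_c}\,G\big)\qquad\text{almost surely}.
\]
Countably many such $\varphi$ determine convergence in $W_2$. \qed

\section{Proof of Theorem \ref{thm:pot}}\label{sec:pot}

Write $U=U(\cdot\,;d)$. By \eqref{eq:immse},
\begin{equation}\label{eq:Uint}
U(b)=\int_0^bg+\int_0^{g(b)}m-b\,g(b),\qquad U'(b)=g'(b)\big[m(g(b))-b\big].
\end{equation}
As $g'<0$, the stationary points of $U$ are the fixed points of the non-decreasing map $m\circ g$ on $[0,V]$. Also $U'(0)\le0\le U'(V)$, so every minimizer of $U$ is stationary.

\subsection{Proof of Part 1}

\paragraph{A monotone profile.} For a sequence $\psi\in[0,V]^{\mathbb Z}$, define
\[
x_r=\frac1\omega\sum_{c=r-\omega+1}^{r}\psi_c,\qquad s_c=\frac1\omega\sum_{r=c}^{c+\omega-1}g(x_r),\qquad(\mathcal T\psi)_c=m(s_c).
\]
The map $\mathcal T$ preserves order and commutes with shifts. If $\psi^k$ is extended by zero, then \eqref{eq:SE} says that $\psi^{k+1}_c=(\mathcal T\psi^k)_c$ for $1\le c\le\Lambda$.

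Let $a$ minimize $U$, so that $\mathcal T$ fixes the constant sequence $a$. Start from the constant sequence $V$. Repeatedly apply $\mathcal T$ and then reset the entries with $c\le0$ to $a$. By induction, each iterate is non-decreasing in $c$, takes values in $[a,V]$, and lies below the previous iterate. Moreover, the $k$th iterate dominates $\psi^k$. The limit $\psi$ is therefore non-decreasing and equals $a$ for $c\le0$. It satisfies
\[
\psi_c\le m(s_c)\quad\text{for all }c\in\mathbb Z,\qquad b:=\lim_{c\to\infty}\psi_c\ge M .
\]
Indeed, $\psi_c=m(s_c)$ for $c\ge1$ by continuity, and for $c\le0$ we use $\mathcal T\psi\ge\mathcal Ta=a$.

\paragraph{Summing along the profile.} As $r$ runs through $\mathbb Z$, $x_r$ increases from $a$ to $b$, and $s_r$ decreases from $g(a)$ to $g(b)$. Since $g$ and $m$ are non-increasing and $m(s_r)\ge\psi_r$,
\begin{equation}\label{eq:riemann}
\int_a^bg\le\sum_rg(x_{r-1})(x_r-x_{r-1}),\qquad\int_{g(b)}^{g(a)}m\ge\sum_r\psi_r(s_r-s_{r+1}).
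\end{equation}
We have $x_r-x_{r-1}=(\psi_r-\psi_{r-\omega})/\omega$ and $s_r-s_{r+1}=(g(x_r)-g(x_{r+\omega}))/\omega$. Hence the following sum telescopes:
\begin{equation}\label{eq:tele}
\sum_r\big[g(x_r)(x_r-x_{r-1})-\psi_r(s_r-s_{r+1})\big]
=\frac1\omega\sum_r\big[\psi_r\,g(x_{r+\omega})-\psi_{r-\omega}\,g(x_r)\big]=b\,g(b)-a\,g(a).
\end{equation}
Combining \eqref{eq:Uint}--\eqref{eq:tele}, and using $x_r-x_{r-1}\le V/\omega$, we obtain
\[
U(b)-U(a)\le\sum_r\big(g(x_{r-1})-g(x_r)\big)(x_r-x_{r-1})\le\frac V\omega\big(g(a)-g(b)\big)\le\frac V{\omega\sigma^2}.
\]
Since $M\le b$, this proves \eqref{eq:gap}.

For the consequence, recall that lowering $d$ to $d_0$ can only increase $M$. By continuity and compactness, the right side of \eqref{eq:gap} at $d_0$ tends to the largest minimizer of $U(\cdot\,;d_0)$ as $\omega\to\infty$. \qed

\subsection{Proof of Part 2}

For $\omega=\Lambda=1$ we have $d=\delta$, and \eqref{eq:SE} reads $\psi^{k+1}=m(g(\psi^k))$ with $\psi^0=V$. This sequence decreases and stays above every fixed point of $m\circ g$. It therefore converges to the largest one, which by \eqref{eq:Uint} is the largest stationary point of $U$. \qed

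\section{Discussion and Future Directions}

The proof uses two features of QGT: the design has bounded entries, and the denoiser is smooth. On the way to their results, the authors of \cite{TPV} also obtain state evolution for generalized linear models with Lipschitz nonlinearities. That intermediate theorem is not needed here, and we have not reproved it.

It is asked in \cite{TPV} how slowly $n$ may grow with $p$ for SC-AMP to succeed. Theorem~\ref{thm:low} gives an explicit coupling width for each $\delta$, and Proposition~\ref{prop:AMP} has error $N^{-1/2+o(1)}$ for a fixed design and a fixed number of iterations. An explicit sublinear rate would require tracking how its constants depend on $\omega$, $\Lambda$ and $k$.

{\small
\begin{thebibliography}{99}
\bibitem{TPV} N.~Tan, P.~Pascual Cobo, and R.~Venkataramanan, ``Quantitative group testing and pooled data in the linear regime with sublinear tests,'' arXiv:2408.00385, 2024.
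\bibitem{SC} J.~Scarlett and V.~Cevher, ``Phase transitions in the pooled data problem,'' in \emph{Advances in Neural Information Processing Systems}, 2017.
\bibitem{TPSV} N.~Tan, P.~Pascual Cobo, J.~Scarlett, and R.~Venkataramanan, ``Approximate message passing with rigorous guarantees for pooled data and quantitative group testing,'' arXiv:2309.15507, 2023.
\bibitem{Bol} E.~Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Comm. Math. Phys.}, vol.~325, 2014.
\bibitem{BM} M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{DJM} D.~L.~Donoho, A.~Javanmard, and A.~Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
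\bibitem{JM} A.~Javanmard and A.~Montanari, ``State evolution for general approximate message passing algorithms, with applications to spatial coupling,'' \emph{Inf. Inference}, vol.~2, 2013.
\bibitem{WZF} T.~Wang, X.~Zhong, and Z.~Fan, ``Universality of approximate message passing algorithms and tensor networks,'' \emph{Ann. Appl. Probab.}, vol.~34, 2024.
\bibitem{YJNP} A.~Yedla, Y.-Y.~Jian, P.~S.~Nguyen, and H.~D.~Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{BHX} Z.~Bao, Q.~Han, and X.~Xu, ``A leave-one-out approach to approximate message passing,'' \emph{Ann. Appl. Probab.}, vol.~35, 2025.
\bibitem{Han} Q.~Han, ``Entrywise dynamics and universality of general first order methods,'' arXiv:2406.19061, 2024.
\bibitem{BK} F.~Benaych-Georges and A.~Knowles, ``Lectures on the local semicircle law for Wigner matrices,'' arXiv:1601.04055, 2016.
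\bibitem{MPV} M.~M\'ezard, G.~Parisi, and M.~A.~Virasoro, \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.
\bibitem{DGPZ} Y.~Dandi, D.~Gamarnik, F.~Pernice, and L.~Zdeborov\'a, ``Rigorous asymptotics for first-order algorithms through the dynamical cavity method,'' arXiv:2603.14573, 2026.
\bibitem{BLM} M.~Bayati, M.~Lelarge, and A.~Montanari, ``Universality in polytope phase transitions and message passing algorithms,'' \emph{Ann. Appl. Probab.}, vol.~25, 2015.
\bibitem{JP} C.~Jones and L.~Pesenti, ``Fourier analysis of iterative algorithms,'' arXiv:2404.07881, 2024.
\bibitem{CL} W.-K.~Chen and W.-K.~Lam, ``Universality of approximate message passing algorithms,'' \emph{Electron. J. Probab.}, vol.~26, 2021.
\bibitem{DK} R.~Dwivedi and T.~Kim, ``Universality of approximate message passing under a fourth-moment tail condition,'' arXiv:2610.28971, 2026.
\bibitem{KRU11} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
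\bibitem{KRU15} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general 1-D spatially coupled systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Bur} D.~L.~Burkholder, ``Distribution function inequalities for martingales,'' \emph{Ann. Probab.}, vol.~1, 1973.
\end{thebibliography}
}

\end{document}
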